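\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper,scale=.76]{geometry}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$\medskip}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\x{{\tt x}}
\def\F{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\ve{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Percolation on Crump--Mode--Jagers trees]{Sharp conditions for supercritical percolation\\ on large Crump--Mode--Jagers trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bernoulli bond percolation with parameter $p(n)\to1$ on the tree formed by the first $n$ individuals of a general branching process. For $1-p(n)\sim c/\ln n$, we show that the Poisson limit obtained by Bertoin and Uribe Bravo for the next largest clusters of scale-free trees holds if and only if the reproduction law satisfies a local $x\ln x$ condition, strictly weaker than that of Kesten and Stigum. The limit extends to the whole range $1/n\ll 1-p(n)\ll1$ if and only if some moment of order larger than one is finite. This covers affine and sublinear preferential attachment trees.
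\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Scale-free trees, like many other growing random trees, are genealogies of general (Crump--Mode--Jagers) branching processes, so we begin with this model. Let $\xi$ be a point process on $(0,\infty)$ with at least one atom a.s. Atoms may be multiple and infinite in number. An ancestor is born at time $0$, and each individual has children at the ages given by its own independent copy of $\xi$. Write $\mu$ for the intensity of $\xi$, and set $\hat\xi(\vartheta)=\int\e^{-\vartheta a}\xi(\d a)$ and $\hat\mu(\vartheta)=\E\hat\xi(\vartheta)$. We make throughout the usual assumption that
\begin{equation}\label{M}
\mu\text{ is non-lattice, and }1<\hat\mu(\theta)<\infty\text{ for some }\theta>0.
\end{equation}
The Malthusian parameter $\lambda>\theta$ is defined by $\hat\mu(\lambda)=1$, and we put
$$X=\hat\xi(\lambda),\qquad \alpha=\Big(\lambda\int a\e^{-\lambda a}\mu(\d a)\Big)^{-1}.$$
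Let $T_n$ be the genealogical tree of the first $n$ individuals, ties being broken lexicographically.

The main example is preferential attachment, in which a new vertex chooses as its parent a vertex having $j$ children with probability proportional to $f(j)>0$. Here $\xi$ is the pure birth process with rates $f(0),f(1),\ldots$, and \eqref{M} is the condition of Rudas, T\'oth and Valk\'o \cite{RTV}. The choice $f\equiv1$ gives random recursive trees. The choice $f(j)=j+1+\beta$, with $\beta>-1$, gives scale-free trees, for which $\alpha=(1+\beta)/(2+\beta)$.

We remove each edge of $T_n$ independently with probability $q=1-p$, where $p=p(n)\to1$, and rank the sizes of the clusters as $C_{0,n}\geq C_{1,n}\geq\ldots$. For $p$ close to $1$, define $\lambda_p$ by $p\hat\mu(\lambda_p)=1$, and set
$$\gamma=\lambda_p/\lambda=1-\alpha q+O(q^2).$$
We say that \emph{the Poisson limit holds} for the sequence $p(n)$ if $n^{-\gamma}C_{0,n}\to1$ in probability and, for every $j$,
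$$\Big(\frac{C_{1,n}}{qn^{\gamma}},\ldots,\frac{C_{j,n}}{qn^{\gamma}}\Big)\ \Longrightarrow\ (\x_1,\ldots,\x_j),$$
where $\x_1>\x_2>\ldots$ are the atoms of a Poisson random measure on $(0,\infty)$ with intensity $\alpha x^{-2}\d x$. This requires $nq\to\infty$, since otherwise the number of removed edges is tight along a subsequence. When $q\sim c/\ln n$, it says that $C_{0,n}/n\to\e^{-\alpha c}$ and that the variables $C_{i,n}\ln n/n$, $i\ge1$, converge to the Poisson atoms with intensity $\alpha c\e^{-\alpha c}x^{-2}\d x$.

In the regime $q\sim c/\ln n$, this limit was obtained by Bertoin \cite{Be} for recursive trees and by Bertoin and Uribe Bravo \cite{BU} for scale-free trees.\footnote{The factor $\alpha$ in the intensity is missing from the first arXiv version of \cite{BU}. It is the mean of the gamma variable $W'(\infty)/(2+\beta)$ in the last step of the proof there.} Berzunza and Holmgren \cite{BH} proved its analogue for split trees. Baur \cite{Ba} treated all regimes $p\to1$ for recursive trees. For general branching trees, Berzunza \cite{Bz} found the size of the root cluster under a second moment assumption, and left the next largest clusters as an open problem. Our purpose is to solve this problem with necessary and sufficient conditions.

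\begin{theorem}\label{T1}
The following assertions are equivalent.
\begin{enumerate}
\item[(i)] We have
\begin{equation}\label{L}
\lim_{y\to\infty}\E\big(X\ln X;\ y<X\leq\e^y\big)=0.
\end{equation}
\item[(ii)] For every $c>0$, the Poisson limit holds for $q=c/\ln n$.
\item[(iii)] The Poisson limit holds whenever $nq\to\infty$ and $q=O(1/\ln n)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
The Poisson limit holds for every sequence with $q\to0$ and $nq\to\infty$ if and only if $\E X^{1+\delta}<\infty$ for some $\delta>0$.
\end{theorem}

\begin{corollary}\label{C1}
For every attachment function $f$ that satisfies \eqref{M} and $\inf f>0$, the Poisson limit holds whenever $q\to0$ and $nq\to\infty$.
\end{corollary}

The corollary applies to $f(j)=(j+1)^a$ for $0\le a\le1$, and to scale-free trees, for which $\gamma=1-\alpha q$ exactly. Theorem \ref{T2} also applies whenever the number of children is bounded. The fluctuations of the largest cluster, about which \cite{Bz} also asks, are not considered here.

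Condition \eqref{L} follows from the Kesten--Stigum condition $\E(X\ln^+X)<\infty$, but it is strictly weaker, and it can fail. Suppose for instance that each individual has $N\ge1$ children, all at one standard exponential age independent of $N$, with $1<\E N<\infty$. Then \eqref{L} holds for $X$ if and only if it holds for $N$, as one sees from \eqref{L2} below. So it fails if $\P(N=j)\asymp(j\ln j)^{-2}$. On the other hand, let $y_1=3$, $y_{j+1}=\lceil\e^{y_j}\rceil$ and $\P(N=y_j)=1/(jy_j\ln y_j)$, with the remaining mass at $1$. Then \eqref{L} holds although $\E(N\ln N)=\infty$. Informally, an individual with $1/q<X<n$ may beget a fraction $q$ of the whole tree. It then has on the order of $\ln X$ ancestors, and a cut above any one of them releases a large cluster. Condition \eqref{L} says that such clusters are negligible.

As in \cite{BU}, we view removed edges as neutral mutations. The proofs there rest on the Markov property and on a square-integrable martingale. Here the first is missing, and the limit of the martingale may vanish. In Section \ref{S2} we therefore compare the population over long windows of time, and estimate the probability that a clone grows unusually fast. In Section \ref{S3} we deduce the Poisson limit. For the converse, we count the large subtrees, a quantity also used in \cite{BH}, and turn the Poisson limit into an inequality for truncated means from which \eqref{L} follows.

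\section{General branching processes with rare neutral mutations}\label{S2}

The letter $K$ denotes finite positive constants that may change from one occurrence to the next. They may depend on the law of $\xi$, but not on $n$ or $p$.

\subsection{Description of the population and first estimates}

Let $\sigma_v$ be the birth time of the individual $v$ and $T(t)$ the tree of the individuals born by time $t$. Set
$$Z_t=|T(t)|,\qquad m(t)=\E Z_t,\qquad \tau_y=\inf\{t:Z_t\geq y\},$$
with $Z_t=0$ for $t<0$. Let $\F_t$ be generated by the reproduction processes of the members of $T(t)$. Let $\cL_t$ be the set of their children born after time $t$, and put
$$R_t=\sum_{v\in\cL_t}\e^{-\lambda\sigma_v},\qquad S_t=\sum_{v\in\cL_t}\e^{-\theta\sigma_v}.$$
Recall that $\E R_t=1$. Given $\F_t$, the subtrees rooted in $\cL_t$ are independent time-shifted copies of the whole tree, and this remains true for $t=\tau_y$.

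We use two classical results. The first is Nerman's ratio theorem \cite[Theorem 6.3]{Ne}, which needs no $x\ln x$ condition. If $\phi$ is a nonnegative c\`adl\`ag random function determined by $\xi$, with $\E\sup_t\e^{-\theta t}\phi(t)<\infty$, then
$$\frac1{Z_t}\sum_{v\in T(t)}\phi_v(t-\sigma_v)\ \longrightarrow\ \lambda\int_0^\infty\e^{-\lambda r}\,\E\phi(r)\,\d r\qquad\text{a.s.}$$
Taking $\phi(t)={\bf 1}_{t\ge x}$ and $\phi(t)=\int_{(t,\infty)}\e^{-\vartheta(a-t)}\xi(\d a)$ for $\vartheta=\lambda,\theta$, we get a.s.
\begin{equation}\label{Ner}
Z_{t+x}\sim\e^{\lambda x}Z_t,\qquad \alpha\e^{\lambda t}R_t\sim Z_t,\qquad \e^{\theta t}S_t=O(Z_t).
\end{equation}
In particular $\ln Z_t\sim\lambda t$, $\ln R_t=o(t)$ and $Z_{\tau_y}\sim y$. The second result is Deny's theorem \cite{De,LR}: a nondecreasing function $g:\R\to[0,\infty)$ such that $g(x)=\int g(x-a)\mu(\d a)$ a.e. is a multiple of $\e^{\lambda x}$.

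An individual is called a \emph{mutant} if the edge to its parent is removed. The \emph{clone} of $v$ consists of $v$ and those of its descendants that are joined to it by intact edges. It is a branching process whose reproduction process $\xi^{(p)}$ is the $p$-thinning of $\xi$, and whose Malthusian parameter is $\lambda_p$. We write $Z^{(p)}_t$ for the size of a clone of age $t$. Our first lemma applies in particular to clones as $p\to1$.

\begin{lemma}\label{Le1}
Let $\xi_j\leq\xi$ be point processes whose intensities satisfy $\hat\mu_j(\theta)\to\hat\mu(\theta)$. Denote by $\lambda^{(j)}$ and $m_j$ the corresponding Malthusian parameters and mean functions, and put $f_j(t)=\e^{-\lambda^{(j)}t}m_j(t)$. Then $f_j\leq K$ for large $j$, and $f_j(t)\to\alpha$ as $j,t\to\infty$.
\end{lemma}

\proof Since $\mu_j\le\mu$, the measures $\e^{-\theta a}\mu_j(\d a)$ converge in total variation, and $\lambda^{(j)}\to\lambda$. For $t\ge0$ we have the renewal equation $f_j(t)=\e^{-\lambda^{(j)}t}+F_j*f_j(t)$, where $F_j(\d a)=\e^{-\lambda^{(j)}a}\mu_j(\d a)$. The renewal measure of $F_j$ gives mass at most $m(1)$ to $[0,1]$, hence to every interval of length one. So $f_j\le K$.

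Let $t_j\to\infty$. By Helly's theorem, the functions $x\mapsto\e^{-\lambda^{(j)}t_j}m_j(t_j+x)$ converge along a subsequence to a nondecreasing function $g$, at its continuity points. Dominated convergence in $m_j=1+\mu_j*m_j$ gives $g=\mu*g$ off a countable set, so $g(x)=g(0)\e^{\lambda x}$. Integrating the renewal equation yields
$$\int_0^{t_j}f_j(t_j-a)F_j((a,\infty))\,\d a=\int_0^{t_j}\e^{-\lambda^{(j)}r}\d r.$$
In the limit this reads $g(0)\int a\e^{-\lambda a}\mu(\d a)=1/\lambda$, that is, $g(0)=\alpha$. \QED

In particular $m(t)\sim\alpha\e^{\lambda t}$. Summing over the parents of the members of $\cL_t$, we deduce that
\begin{equation}\label{ES}
\E S_t\leq\hat\mu(\theta)\int_{[0,t]}\e^{-\theta r}m(\d r)\leq K\e^{(\lambda-\theta)t}.
\end{equation}

The next lemma is a quantitative form of the truncation familiar from the Kesten--Stigum theorem. Let $\xi'\le\xi$ be a reproduction process with mean function $m'(t)\leq K\e^{\vartheta t}$, for some $\vartheta\in[\theta,\lambda]$. Put $X'=\hat\xi'(\vartheta)$ and $\omega'(y)=\E(X'\min(1,X'/y))$.

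\begin{lemma}\label{Le2}
Consider independent populations with reproduction $\xi'$ whose ancestors are born at given times $\sigma_i\geq s$, with $R=\sum_i\e^{-\vartheta\sigma_i}<\infty$. Let $\e^{\vartheta t}Y$ be the total number of individuals born by time $t\ge s$. Then for every $y>0$,
\begin{align}
\P(Y-\E Y>y)&\leq KR\,\omega'(y\e^{\vartheta s})/y,\label{tail}\\
\E\big(|Y-\E Y|-y\big)^+&\leq KR\sum_{0\leq j\leq t-s}\omega'(y\e^{\vartheta(s+j)}).\label{L1}
\end{align}
\end{lemma}

\proof By a shift of time we may take $s=0$. For $v$ born by time $t$, put
\begin{equation}\label{eta}
\eta_v=\e^{-\vartheta t}\sum_{w\text{ child of }v}m'(t-\sigma_w)\ \leq\ K\e^{-\vartheta\sigma_v}X'_v.
\end{equation}
Revealing the generations one at a time expresses $Y-\E Y$ as the sum of the martingale differences $\eta_v-\E(\eta_v\mid\sigma_v)$. Call $v$ large if $X'_v>y\e^{\vartheta\sigma_v}$, and write $Y-\E Y=M+A-A'$. Here $A$ is the sum of the $\eta_v$ over the large $v$, $A'\ge0$ is its compensator, and $M$ is the compensated sum over the other $v$. The mean number of births in $[j,j+1)$ is at most $KR\e^{\vartheta j}$. Hence
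\begin{align*}
\P(A\neq0)&\leq KR\sum_{j\geq0}\e^{\vartheta j}\P(X'>y\e^{\vartheta j})\leq KR\,\omega'(y)/y,\\
\E M^2&\leq KR\sum_{j\geq0}\e^{-\vartheta j}\E\big(X'^2;X'\leq y\e^{\vartheta(j+1)}\big)\leq KR\,y\,\omega'(y),\\
\E A=\E A'&\leq KR\sum_{0\leq j\leq t}\omega'(y\e^{\vartheta j}).
\end{align*}
The left side of \eqref{tail} is at most $\P(A\ne0)+\E M^2/y^2$. That of \eqref{L1} is at most $\E M^2/y+2\E A$. \QED

\subsection{Asymptotics for rare mutations}

Define $\rho(u)=\E(X;X>\e^u)$. Condition \eqref{L} is equivalent to
\begin{equation}\label{L2}
\lim_{b\to\infty}\int_{\ln b}^b\rho(u)\,\d u=0.
\end{equation}
Indeed, each of the two implies $u(\rho(u)-\rho(2u))\to0$, and hence $u\rho(u)\to0$ by summation over dyadic scales. It then suffices to note that $\E(X\ln X;\e^a<X\leq\e^b)=a\rho(a)-b\rho(b)+\int_a^b\rho$.

Write $\omega_p$ for the nonincreasing function $\omega'$ associated with $\xi'=\xi^{(p)}$ and $\vartheta=\lambda_p$. Let $q\to0$ and $h\to\infty$, with $h\leq k$. We call $(h,k)$ \emph{admissible} if for every $A>1$,
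$$\int_{A^{-1}\ln h}^{A\ln k}\e^{Aqu}\big(\omega_p(\e^u)+\omega_1(\e^u)\big)\,\d u\longrightarrow0.$$

\begin{lemma}\label{Le3}
The pair $(h,k)$ is admissible in each of the following cases:
\begin{enumerate}
\item[(a)] \eqref{L} holds, $q\ln k=O(1)$ and $\ln k=O(h)$;
\item[(b)] $\E X^{1+\delta}<\infty$ for some $\delta>0$;
\item[(c)] $u\rho(u)\to0$, $q=0$ and $h=k$.
\end{enumerate}
\end{lemma}

\proof Separating the ages below and above $u$ gives
$$\hat\xi(\lambda_p)\leq\e^{(\lambda-\lambda_p)u}X+\e^{-(\lambda_p-\theta)u}\hat\xi(\theta).$$
The function $H(x)=x\min(1,x\e^{-2u})$ is increasing and $2$-Lipschitz, and $H(ax)\leq a^2H(x)$ for $a\geq1$. Moreover $\E H(X)\leq\e^{-u}+\rho(u)$. Thus for $p$ close to $1$,
\begin{equation}\label{om}
\omega_p(\e^{2u})\leq K\e^{-u/K}+\e^{Kqu}\rho(u).
\end{equation}
In case (a), the factors $\e^{Kqu}$ stay bounded on the range of integration, and we apply \eqref{L2} twice. In case (b), $\rho(u)\leq K\e^{-\delta u}$. Case (c) is immediate. \QED

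\begin{lemma}\label{Le4}
Let $(h,k)$ be admissible and $s=\ln h/(10\lambda)$. Consider independent clones founded at given times $\sigma_i>s$, with total size $\e^{\lambda_pt}Y_t$ at time $t$. Put $R=\sum_i\e^{-\lambda_p\sigma_i}$ and $S=\sum_i\e^{-\theta\sigma_i}$. Then, uniformly in the $\sigma_i$ and in $3s\leq t\leq2\lambda^{-1}\ln k$,
$$\E|Y_t-\alpha R|\leq o(1)R+\e^{-\lambda_ps/2}+K\e^{-2(\lambda_p-\theta)s}S.$$
The same holds with $p$ replaced by $1$.
\end{lemma}

\proof By Lemma \ref{Le1}, the clones with $\sigma_i\leq2s$ contribute $o(1)R$ to $|\E Y_t-\alpha R|$. The others contribute at most $K\sum_{\sigma_i>2s}\e^{-\lambda_p\sigma_i}\leq K\e^{-2(\lambda_p-\theta)s}S$. To bound $\E|Y_t-\E Y_t|$, apply \eqref{L1} with $y=\e^{-\lambda_ps/2}$ and use admissibility. \QED

We can now estimate the passage time $\zeta_k=\inf\{u:Z^{(p)}_u>k\}$. Put $u_k=\lambda_p^{-1}\ln k$ and introduce the measures
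$$\pi_0(\d u)=k^{1/\gamma}\e^{-\lambda u}\P(\zeta_k\in\d u),\qquad \pi(\d u)=\lambda k^{1/\gamma}\e^{-\lambda u}\P(Z^{(p)}_u>k)\,\d u.$$

\begin{theorem}\label{T3}
Let $(h,k)$ be admissible, with $q\ln h\to0$. Then the total masses of $\pi_0$ and $\pi$ converge to $\alpha$. For every $\ve>0$, the masses that they give to $\{|u-u_k|>\ve\ln h\}$ converge to $0$.
\end{theorem}

\proof Since $\pi$ is the convolution of $\pi_0$ with the exponential law of parameter $\lambda$, it suffices to consider $\pi$. Put $Y_u=\e^{-\lambda_pu}Z^{(p)}_u$. The density of $\pi$ at $u=u_k-r$ is $\lambda\e^{\lambda r}\P(Y_u>\e^{\lambda_pr})$. As $\E Y_u\leq K$, it follows from \eqref{tail} that
\begin{equation}\label{dens}
\frac{\pi(\d u)}{\d u}\leq\lambda\e^{\lambda r}\quad\text{for all }r,\qquad
\frac{\pi(\d u)}{\d u}\leq K\e^{(\lambda-\lambda_p)r}\omega_p(\e^{\lambda_pr})\quad\text{for }r\geq K.
\end{equation}
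With admissibility, this proves the second claim.

Fix $\ve=1/(2\lambda)$ and put $z=h^{\ve\lambda_p}$. Since $q\ln h\to0$, the change of variable $y=\e^{\lambda_pr}$ reduces the first claim to
\begin{equation}\label{mid}
\int_{1/z}^z\P(Y_{u(y)}>y)\,\d y\longrightarrow\alpha,\qquad\text{where }u(y)=u_k-\lambda_p^{-1}\ln y.
\end{equation}
Let $s=\ln h/(10\lambda)$. Let $\P_s$ and $\E_s$ denote conditioning on the reproduction processes of the members of the clone born by time $s$. Let $R$ be the analogue of $R_s$ for the clone, with $\lambda_p$ in place of $\lambda$, so that $\E R=1$. By Lemma \ref{Le4} and \eqref{ES}, there is a variable $\Delta\geq\e^{-\lambda_ps/2}$, determined by the conditioning, such that $\E\Delta\to0$ and
$$\E_s|Y_u-\alpha R|\leq\Delta\qquad\text{for }3s\leq u\leq2\lambda^{-1}\ln k.$$
This range contains all the $u(y)$ that appear in \eqref{mid}.

For $y<\alpha R$, Markov's inequality gives $\P_s(Y_{u(y)}\leq y)\leq\sqrt{\Delta/(\alpha R-y)}$. For $y=\alpha R+\Delta+x$ with $x\geq\Delta$, \eqref{tail} gives $\P_s(Y_{u(y)}>y)\leq KR\,\omega_p(x\e^{\lambda_ps})/x$. By admissibility, therefore,
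$$\int_{1/z}^z\big|\P_s(Y_{u(y)}>y)-{\bf 1}_{y<\alpha R}\big|\,\d y\leq2\sqrt{\alpha R\Delta}+2\Delta+o(1)R.$$
The right side tends to $0$ in mean, so the integral in \eqref{mid} equals $\E\min(\alpha R,z)+o(1)$. Finally, by \eqref{L1},
$$\E(\alpha R-z)^+\leq\E\Delta+\E(Y_{3s}-z)^+\leq\E\Delta+Ks\,\omega_p(z/2).$$
This tends to $0$ by admissibility and the monotonicity of $\omega_p$. \QED

\subsection{Growth without moment assumptions}

For the converse part of Theorem \ref{T1}, we need to describe the growth of $Z$ under \eqref{M} alone. The relevant quantities are the truncated means
$$\ell_u(y)=\E\min(Z_u,y).$$
The next lemma is a uniform version of the Seneta--Heyde theorem, compare \cite{Co,BK}. The use of compactness and of Deny's theorem comes from the theory of the smoothing transform, see \cite{ABM} and the references therein.

\begin{lemma}\label{Le5}
There are $\ve_0>0$ and $\theta'\in(\theta,\lambda)$ such that, whenever $u\ge0$ and $\ell_u(y)\leq\ve_0y$,
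\begin{equation}\label{Pot}
\ell_{u+1}(y)\leq K\ell_u(y),\qquad\ell_{u-a}(y)\leq K\e^{-\theta'a}\ell_u(y)\quad\text{for all }a\geq0.
\end{equation}
Moreover, as $u\to\infty$ and $\ell_u(y)/y\to0$, we have $\ell_u(2y)\sim\ell_u(y)$ and
\begin{equation}\label{SH}
\tau_y-\tau_w-u\longrightarrow0\quad\text{in probability, where }w=\alpha y/\ell_u(y).
\end{equation}
\end{lemma}

\proof Put $\psi_u=\psi_u(y)=\E(1-\e^{-Z_u/y})$, which lies between $\ell_u(y)/(2y)$ and $\ell_u(y)/y$. Fix $\theta'\in(\theta,\lambda)$. Let $D$ be the number of members of $\cL_{r-1}$ born by time $r$. By the ratio theorem with $\phi(t)=\xi((t,t+1])$, we can fix $r$ so large that $\E D>\e^{\theta'r}$. The $D$ subtrees are disjoint, so
$$\psi_u\geq\E\big(1-(1-\psi_{u-r})^D\big)\geq\e^{\theta'r}\psi_{u-r}$$
as soon as $\psi_{u-r}$ is small. Iteration gives the second bound in \eqref{Pot}, and in particular $1/y\leq K\e^{-\theta'u}\psi_u$. For $x\ge0$, subadditivity and \eqref{ES} then give
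$$\psi_{u+x}\leq m(x)/y+\E\sum_{v\in\cL_x}\psi_{u+x-\sigma_v}\leq K_x\psi_u,$$
which yields the first bound.

Now let $u\to\infty$ and $\psi_u\to0$. Along a subsequence, the functions $x\mapsto\psi_{u+x}/\psi_u$ converge to a nondecreasing function $g$, at its continuity points. Denoting the atoms of $\xi$ by $a_i$, we have
$$1-\psi_{u+x}=\e^{-1/y}\,\E\prod_i(1-\psi_{u+x-a_i}).$$
Here $1/y=o(\psi_u)$ and $\sum_i\psi_{u+x-a_i}\leq K_x\hat\xi(\theta)\psi_u$. Dominated convergence gives $g=\mu*g$ off a countable set. Hence $\psi_{u+x}/\psi_u\to\e^{\lambda x}$. The convergence is locally uniform by monotonicity, so by \eqref{Pot},
$$\sup_{a\geq0}\e^{\theta a}\big|\psi_{u+x-a}/\psi_u-\e^{\lambda(x-a)}\big|\longrightarrow0.$$

Take $w$ such that $w\psi_u\to d\in(0,\infty)$, and put $s=\tau_w$. Then $w=o(y)$, and the last display together with \eqref{Ner} shows that a.s.
$$-\ln\E\big(\e^{-Z_{s+u+x}/y}\mid\F_s\big)=\frac{Z_s}y-\sum_{v\in\cL_s}\ln(1-\psi_{s+u+x-\sigma_v})\longrightarrow\frac{d\,\e^{\lambda x}}\alpha.$$
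Since $Z_{s+u+x}\sim\e^{\lambda x}Z_{s+u}$, the Laplace transform of $Z_{s+u}/y$ converges to that of the constant $d/\alpha$. By passing to subsequences, we conclude that
\begin{equation}\label{conc}
Z_{\tau_w+u}\sim wy\psi_u(y)/\alpha\quad\text{in probability, whenever }w\asymp1/\psi_u(y).
\end{equation}
The left side does not involve $y$, so $\psi_u(y/2)\sim2\psi_u(y)$. This means that $\E(1-\e^{-Z_u/y})^2=o(\psi_u(y))$. As $|\min(x,1)-(1-\e^{-x})|\leq K(1-\e^{-x})^2$, we get $\ell_u(y)\sim y\psi_u(y)$, and hence $\ell_u(2y)\sim\ell_u(y)$. For $w=\alpha y/\ell_u(y)$, \eqref{conc} becomes $Z_{\tau_w+u}\sim y$, and \eqref{SH} follows from \eqref{Ner}. \QED

\section{Combining the growth of the tree with percolation}\label{S3}

\subsection{Sufficiency of the conditions}

\begin{proposition}\label{P1}
Let $q\to0$ and $nq\to\infty$. Assume either that \eqref{L} holds and $q\ln n=O(1)$, or that $\E X^{1+\delta}<\infty$ for some $\delta>0$. Then the Poisson limit holds, and with high probability the largest cluster is that of the root.
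\end{proposition}

\proof By Lemma \ref{Le3}, the pair $(1/q,n)$ is admissible. Put $s=\ln(1/q)/(10\lambda)$ and $R=R_s$. By \eqref{Ner} and \eqref{ES}, outside an event of $\F_s$ of vanishing probability we have
$$\ln R=o(s),\qquad Z_s\leq\e^{2\lambda s},\qquad S_s\leq s\e^{(\lambda-\theta)s}.$$
We work outside this event and conditionally on $\F_s$. Define $t$ by $\alpha R\e^{\lambda t}=n$, so that $9s\leq t\leq2\lambda^{-1}\ln n$ for large $n$. We first study the clusters of $T(t)$.

\emph{The root cluster.} Lemma \ref{Le4} with $p=1$ gives
\begin{equation}\label{LLN}
\E|\e^{-\lambda r}Z_r-\alpha R|=o(R)\qquad\text{uniformly for }3s\leq r\leq t.
\end{equation}
In particular $Z_t\sim n$ in probability. Since $qZ_s\to0$, with high probability $T(s)$ contains no mutant. Moreover $\sum_{v\in\cL_s}\e^{-\lambda_p\sigma_v}\sim R$, because $qs\to0$ and the terms with $\sigma_v>2s$ add up to at most $\e^{-2(\lambda_p-\theta)s}S_s=o(R)$. Apply Lemma \ref{Le4} to the clones of the members of $\cL_s$. Those founded by mutants account for a fraction $q$ of the mean. So the size of the root cluster at time $t$ is equivalent in probability to
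$$\alpha R\e^{\lambda_pt}=n^\gamma(\alpha R)^{1-\gamma}\sim n^\gamma.$$

\emph{The intensity of large clones.} Fix $x>0$, and put $k=xqn^\gamma$ and $h=\min(k,1/q)$. As $q\ln q\to0$, we have $k^{1/\gamma}\sim xqn\to\infty$. The pair $(h,k)$ is admissible by Lemma \ref{Le3}, and $q\ln h\to0$. Also $\ln h\leq10\lambda s$ and $t-u_k=10s+o(s)$. Let $\zeta$ be a copy of $\zeta_k$ independent of everything else, and let $\E'$ denote integration over $\zeta$ alone. Theorem \ref{T3} gives
\begin{equation}\label{win}
qn\,\E'(\e^{-\lambda\zeta};9s\leq t-\zeta\leq11s)\to\alpha/x,\qquad qn\,\E'(\e^{-\lambda\zeta};t-\zeta>11s)\to0.
\end{equation}
Recall that $\E(Z_r-Z_s)\leq KR\e^{\lambda r}$ for $r\geq s$. The mean number of mutants born after time $11s$ whose clone has size greater than $k$ at time $t$ is therefore at most
$$Kq\,\E'(R\e^{\lambda(t-\zeta)};t-\zeta>11s),$$
which tends to $0$ by \eqref{win}. For the earlier mutants, we claim that in probability
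\begin{equation}\label{int}
q\sum_{v:\,s<\sigma_v\leq11s}\P'(\zeta\leq t-\sigma_v)=q\,\E'\big(Z_{\min(t-\zeta,11s)}-Z_s\big)^+\longrightarrow\frac\alpha x.
\end{equation}
Indeed, the event $\{t-\zeta>11s\}$ contributes $o(1)$ in mean, as above. The event $\{t-\zeta<9s\}$ contributes at most $KqR\e^{9\lambda s}=o(1)$ in mean. On the remaining event we use \eqref{LLN} and \eqref{win}.

\emph{Poisson convergence.} The mean number of pairs of mutants born in $(s,11s]$, one of which descends from the other, is at most
$$q^2\,\E\sum_{v:\,s<\sigma_v\leq11s}m(11s-\sigma_v)\leq Kq^2sR\e^{11\lambda s}\longrightarrow0.$$
Call a mutant born after $s$ \emph{primary} if none of its strict ancestors born after $s$ is a mutant. We have just seen that, with high probability, all the mutants born in $(s,11s]$ are primary. The primary mutants form a stopping line, so given their birth times, their subtrees are independent copies of the whole percolated tree.

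Let $\varphi$ be a finite positive combination of indicators of intervals $(x,\infty)$ with $x>0$, and put
$$G(r)=1-\E\exp\big(-\varphi(Z^{(p)}_{t-r}/(qn^\gamma))\big).$$
Consider the Laplace functional at $\varphi$ of the sizes of the non-root clusters of $T(t)$, divided by $qn^\gamma$. By the preceding observations, it equals, up to $o(1)$,
$$\E\prod_{\substack{s<\sigma_v\leq11s\\ v\text{ mutant}}}(1-G(\sigma_v))=\E\prod_{s<\sigma_v\leq11s}(1-qG(\sigma_v)).$$
The function $1-\e^{-\varphi}$ is again a finite combination of such indicators. By \eqref{int}, the right side converges to $\exp(-\int(1-\e^{-\varphi(x)})\alpha x^{-2}\d x)$. Thus the ranked sizes of the non-root clusters of $T(t)$ have the required limit.

\emph{From $T(t)$ to $T_n$.} Apply the above with $(1\pm\ve)n$ in place of $n$ and the same $q$. This gives times $t^\pm$ such that $T(t^-)\subset T_n\subset T(t^+)$ with high probability. Adding leaves never merges clusters. So the size of the root cluster and that of the $i$-th largest non-root cluster are nondecreasing as the tree grows, and we conclude by letting $\ve\to0$. The root cluster is the largest because $q\to0$. \QED

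\noindent{\bf Remark.} The tree $T(s)$ enters this proof only through the bounds on $R$, $Z_s$ and $S_s$. So Proposition \ref{P1} also holds when we start from two ancestors joined by an edge, which is the convention of \cite{BU}. The last step shows that $T_n$ may be replaced by $T(\tau)$ for any random time $\tau$ with $Z_\tau/n\to1$ in probability. After rescaling $n$, this includes the stopping rules of \cite{Bz}.

\subsection{Necessity of the local condition}

{\bf Throughout this subsection, we assume assertion (ii) of Theorem \ref{T1}.} Define
$$I(k,n)=\lambda\int_U\frac{k\,\P(Z_u>k)}{\ell_u(n)}\,\d u,\qquad U=\big\{u\geq\sqrt{\ln k}:\ \ell_u(n)\leq k\sqrt{\ln k}\big\}.$$
Note that $I(k,n)$ is nonincreasing in $n$. We shall see that $\alpha I(k,n)n/k$ is essentially a lower bound for the number of subtrees of $T_n$ of size greater than $k$.

\begin{lemma}\label{Le6}
We have $\limsup_{k\to\infty}I(k,k\ln^2k)\leq1$.
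\end{lemma}

\proof Suppose that $I(k,k\ln^2k)\geq1+2\ve$ along a sequence $k\to\infty$. Fix a small $c>0$. The constants implied by $O(\cdot)$ below do not depend on $c$. Let $n$ be the least integer $n\ge3$ with $cn/\ln n\geq k$, and put $q=c/\ln n$. Then $qn\sim k$ and $I(k,n)\geq1+2\ve$ for large $k$.

Put $w(u)=\alpha n/\ell_u(n)$. By \eqref{Pot}, we can choose $u_0$ with $w(u_0)\asymp(\ln n)^{1/4}$, and necessarily $u_0\to\infty$. Let $s=\tau_{w(u_0)}$ and $t=s+u_0-c$. The time $t$ is $\F_s$-measurable, and $\tau_n-t\to c$ in probability by \eqref{SH}. For $u\in U$ we have $w(u)\gg w(u_0)$. So by \eqref{SH} and \eqref{Ner}, in probability and uniformly in $u\in U$,
\begin{equation}\label{slice}
{\bf 1}_{t-u-c\geq s}\,(Z_{t-u}-Z_{t-u-c})\sim\e^{-\lambda c}(1-\e^{-\lambda c})\,w(u).
\end{equation}
Put $G(u)=\P(Z_u>k)$. This function is nondecreasing, so
$$\sum_{v:\,s<\sigma_v\leq t}G(t-\sigma_v)\geq\frac1c\int_U{\bf 1}_{t-u-c\geq s}\,(Z_{t-u}-Z_{t-u-c})\,G(u)\,\d u.$$
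By Fubini's theorem, the proportion of $U$, measured with the weight $w(u)G(u)\d u$, on which the relative error in \eqref{slice} exceeds $c$ tends to $0$ in mean. Hence, with high probability,
$$q\sum_{v:\,s<\sigma_v\leq t}G(t-\sigma_v)\geq(1-O(c))\,\alpha I(k,n)\geq\alpha(1+\ve),$$
provided that $c$ is small. We can then select, as a function of the unpercolated tree, a set $V$ of individuals born in $(s,t]$ such that
$$\alpha(1+\ve)\leq q\sum_{v\in V}G(t-\sigma_v)\leq\alpha(1+\ve)+q.$$
Moreover, the probability that $T(r)$ reaches generation $j$ is at most $\e^{2\lambda r}\hat\mu(2\lambda)^j$. So with high probability $T(\tau_n)$ has height at most $H=K\ln n$, and $qH=O(c)$.

Define the primary mutants as in the proof of Proposition \ref{P1}. The probability that none of them has a subtree of size greater than $k$ at time $t$ is
$$\E\prod_{v\text{ primary}}(1-G(t-\sigma_v)).$$
This product is at most the same product over all the mutants in $V$, plus the sum of $G(t-\sigma_v)$ over the non-primary mutants in $V$. Conditioning on the unpercolated tree, we bound its mean by $\e^{-\alpha(1+\ve)}+O(c)+o(1)$.

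If there is such a primary mutant, pick the first one in lexicographic order. This choice does not depend on the states of the edges inside its subtree. When the height is at most $H$, its clone misses on average a fraction at most $qH$ of that subtree. Likewise, the root cluster misses on average a fraction at most $qH$ of $T_n$. By Markov's inequality, and since $t<\tau_n$ with high probability,
$$\P\big(C_{1,n}\leq(1-\sqrt{qH})k\big)\leq\e^{-\alpha(1+\ve)}+O(\sqrt c)+o(1).$$
By (ii), the left side converges to $\e^{-\alpha}+O(\sqrt c)$. This is a contradiction for small $c$. \QED

Next we average this inequality over $k$, using that $\ell_u(k)=\int_0^k\P(Z_u>y)\,\d y$.

\begin{lemma}\label{Le7}
We have $u\rho(u)\to0$ as $u\to\infty$.
\end{lemma}

\proof Let $b\to\infty$, and put
$$n=\e^b,\qquad k_1=n^{1/10},\qquad k_2=n/b^2,\qquad J=[\sqrt b,(b-3\ln b)/\lambda].$$
For $u\in J$ and every $y$, we have $\ell_u(y)\leq m(u)\leq Kk_2/b$.

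Take first $k\in[k_2,n]$. The slow variation in Lemma \ref{Le5} shows that $\ell_u(k\ln^2k)\leq\sqrt b\,\ell_u(k)$ for all $u\in J$, when $b$ is large. So Lemma \ref{Le6} gives
$$\int_J\frac{k\,\P(Z_u>k)}{\ell_u(k)}\,\d u\leq K\sqrt b.$$
Integrating against $\d k/k$ over $[k_2,n]$, we get $\int_J\ln(\ell_u(n)/\ell_u(k_2))\,\d u=o(b)$. Since $x\geq1+\ln x$, it follows that
\begin{equation}\label{top}
\lambda\int_J\frac{\ell_u(k_2)}{\ell_u(n)}\,\d u\geq b-o(b).
\end{equation}

Take now $k\in[k_1,k_2]$, so that $n\geq k\ln^2k$. By \eqref{Pot}, the integral of $k/\ell_u(n)$ over those $u\in J$ for which $\ell_u(n)>k\sqrt{\ln k}$ is at most $K/\sqrt{\ln k}$. Hence, by Lemma \ref{Le6} and uniformly in $k$,
$$\lambda\int_J\frac{k\,\P(Z_u>k)}{\ell_u(n)}\,\d u\leq I(k,n)+o(1)\leq1+o(1).$$
Integrate against $\d k/k$ over $[k_1,k_2]$ and compare with \eqref{top}. This yields
$$\lambda\int_J\frac{\ell_u(k_1)}{\ell_u(n)}\,\d u\geq\frac b{10}-o(b).$$
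The integrand is at most $1$. Since $\ln Z_u\sim\lambda u$, it tends to $0$ uniformly on $\{\lambda u\geq(1/10+\ve)b\}$ for every $\ve>0$. We can therefore choose $u=u(b)$ such that
\begin{equation}\label{flat}
b/20\leq\lambda u\leq b/10\qquad\text{and}\qquad\ell_u(k_1)\sim\ell_u(n).
\end{equation}

Consider the reproduction processes $\xi'=\xi{\bf 1}\{X\leq n^{1/5}\}$ and $\xi''=\xi{\bf 1}\{X\leq n^{4/5}\}$. Let $\lambda'\leq\lambda''$ be their Malthusian parameters and $m',m''$ their mean functions. On the one hand,
$$\ell_u(k_1)\leq m'(u)+k_1m(u)\P(X>n^{1/5})\leq m'(u)+K.$$
On the other hand, apply \eqref{L1} to $\xi''$ with $\vartheta=\lambda$ and $y=n\e^{-\lambda u}/2$. The corresponding function $\omega''$ satisfies $\omega''(y)\leq n^{4/5}/y$, so
$$\ell_u(n)\geq m''(u)-K\e^{2\lambda u}n^{4/5}/n\geq m''(u)-K.$$
By \eqref{flat} and Lemma \ref{Le1}, we conclude that $(\lambda''-\lambda')b\to0$. Finally, if $\mu'$ is the intensity of $\xi'$, then
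$$\rho(b/5)-\rho(4b/5)\leq\E\big(\hat\xi''(\lambda'')-\hat\xi'(\lambda'')\big)=\hat\mu'(\lambda')-\hat\mu'(\lambda'')\leq K(\lambda''-\lambda').$$
Thus $u(\rho(u)-\rho(4u))\to0$, and we conclude by summing over the scales $4^ju$. \QED

\begin{lemma}\label{Le8}
Condition \eqref{L} holds.
\end{lemma}

\proof By Lemma \ref{Le7}, $\int_u^{Au}\rho\to0$ for every fixed $A$. Suppose that \eqref{L2} fails. Then for every small enough $\ve>0$, there are sequences $b\to\infty$ and $a\in[2\ln b,b]$ with $\int_a^b\rho=\ve$, and necessarily $a=o(b)$. Put $k=\e^b$ and $n=kb^2$, and fix $A>0$. The constants below depend on neither $\ve$ nor $A$. We claim that if $\ve$ is small and $b$ is large, then
\begin{equation}\label{loss}
\ell_u(n)\leq(\alpha-\ve/K)\e^{\lambda u}\qquad\text{for }b-a\leq\lambda u\leq b+A.
\end{equation}

For such $u$ we have $n\e^{-\lambda u}\leq\e^{2a}$. Call $v\in T(u)$ large if $X_v>\e^{2a+\lambda\sigma_v}$. As in Lemma \ref{Le2}, the probability that there is a large individual is at most $K\e^{-2a}\rho(2a)=o(\e^{-2a})$. Hence $\e^{-\lambda u}\ell_u(n)$ is at most $o(1)$ plus $\e^{-\lambda u}$ times the mean number of members of $T(u)$ that have no large strict ancestor. Define $\eta_v$ by \eqref{eta}, with $\xi'=\xi$, $\vartheta=\lambda$ and $t=u$. Grouping the other members of $T(u)$ according to their first large ancestor, we get
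$$\e^{-\lambda u}\ell_u(n)\leq\alpha+o(1)-\E\sum_{v\text{ large}}\eta_v+\E\sum_{\substack{v,w\text{ large}\\ v\text{ strict ancestor of }w}}\eta_w.$$
Conditioning on $v$ and its children, and using the upper bound in \eqref{eta}, we see that the last term is at most
$$K\Big(\sum_{0\leq j\leq u}\rho(2a+\lambda j)\Big)^2\leq K\ve^2+o(1).$$
For the single sum, recall that $m(r)\geq\e^{\lambda r}/K$ for $r\geq0$. The mean number of births in $(j,j+1]$ is also at least $\e^{\lambda j}/K$ for $j\geq K$. Children born at an age greater than $u/2$ contribute at most $K\e^{-(\lambda-\theta)u/2}$ to $\E X$. Keeping only the $v$ born by time $u/2$, we obtain
$$\E\sum_{v\text{ large}}\eta_v\geq\frac1K\sum_{K\leq j\leq u/2-1}\rho(2a+\lambda(j+1))-o(1)\geq\frac1K\int_{3a}^{b/5}\rho-o(1)=\frac\ve K-o(1).$$
This proves \eqref{loss}.

We now apply Theorem \ref{T3} with $q=0$ and $h=k$, as Lemma \ref{Le3}(c) permits. The measure $\pi$ has total mass $\alpha+o(1)$, and $\pi([0,\sqrt b])\to0$. By \eqref{dens} and \eqref{om},
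$$\pi\big([(b+A)/\lambda,\infty)\big)\leq\e^{-A},\qquad\pi\big([0,(b-a)/\lambda]\big)\leq K'\ve+o(1).$$
On the interval $[\sqrt b,(b+A)/\lambda]$ we have $\ell_u(n)\leq m(u)=(\alpha+o(1))\e^{\lambda u}$. So this interval is contained in $U$ for large $b$. Together with \eqref{loss}, this gives
$$I(k,n)\geq\int_{\sqrt b}^{(b+A)/\lambda}\frac{\e^{\lambda u}}{\ell_u(n)}\,\pi(\d u)\geq1-\frac{\e^{-A}}\alpha+\frac\ve K\big(\alpha-K'\ve-\e^{-A}\big)-o(1).$$
Taking $\ve$ small and then $A$ large, we contradict Lemma \ref{Le6}. \QED

\subsection{Completion of the proofs}

Theorem \ref{T1} is now established. Indeed (i) implies (iii) by Proposition \ref{P1}, (iii) contains (ii), and (ii) implies (i) by Lemma \ref{Le8}.

\medskip\noindent{\bf Proof of Theorem \ref{T2}:}\hskip10pt Sufficiency is part of Proposition \ref{P1}. Suppose conversely that $\E X^{1+\delta}=\infty$ for all $\delta>0$, and fix a small $\delta$. There are arbitrarily large $y$ with $\P(X>2y)\geq y^{-1-\delta}$. For $a=2\delta\ln y/(\lambda-\theta)$ we have $X\leq\xi((0,a])+y^{-2\delta}\hat\xi(\theta)$. By Markov's inequality, for large such $y$,
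$$\P\big(\xi((0,a])>y\big)\geq y^{-1-\delta}/2.$$
The reproduction processes, listed in order of birth, are i.i.d. So with high probability, one of the first $\lceil y^{1+2\delta}\rceil$ individuals has more than $y$ children by age $a$. Since $\ln Z_t\sim\lambda t$, these children belong with high probability to $T_n$ for $n=\lceil y^{1+K\delta}\rceil$, where $K$ does not depend on $\delta$.

Now fix $q=1/j$ with $j$ large. The exponent $\gamma$ is then less than $1$, so we can choose $\delta$ with $\gamma(1+K\delta)<1$. With high probability, the individual above keeps at least $y/2$ of its children after percolation. Hence there is an arbitrarily large $n_j$ with $\P(C_{0,n_j}\geq2n_j^\gamma)\geq1/2$. Choose the $n_j$ increasing, with $n_j\geq j^2$, and set $q(n)=1/j$ for $n_j\leq n<n_{j+1}$. Then $q\to0$ and $nq\to\infty$, but the Poisson limit fails. \QED

\noindent{\bf Proof of Corollary \ref{C1}:}\hskip10pt The age $a_j$ at which the $j$-th child is born satisfies
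$$\E\e^{-\vartheta a_j}=r_j(\vartheta):=\prod_{i<j}\big(1+\vartheta/f(i)\big)^{-1}.$$
On $[\inf f,\infty)$, the function $x\mapsto\ln(1+\theta/x)/\ln(1+\lambda/x)$ is continuous and less than $1$, and it tends to $\theta/\lambda$ at infinity. So it is at most $1/(1+\delta)$ for some $\delta>0$, and then $r_j(\lambda)^{1/(1+\delta)}\leq r_j(\theta)$. By Minkowski's inequality,
$$\|X\|_{1+\delta}\leq\sum_{j\geq1}r_j\big((1+\delta)\lambda\big)^{1/(1+\delta)}\leq\sum_{j\geq1}r_j(\theta)=\hat\mu(\theta)<\infty,$$
and Theorem \ref{T2} applies. \QED

\end{document}
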